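\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\size}{size}
\newcommand{\ifsv}[1]{\left\bracevert\! #1 \!\right\bracevert}

\title[Foliated simplicial volume and almost nilpotent actions]
      {Integral foliated simplicial volume\\ and almost nilpotent actions}
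\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fauser proved that a smooth circle action with $\pi_1$-injective orbits
forces the integral foliated simplicial volume of a compact manifold to
vanish. We show that this is an instance of an equality that requires
neither a circle action nor asphericity. Suppose that the fundamental
group of a closed manifold contains an infinite amenable commensurated
subgroup acting almost nilpotently on the homology of the universal
covering. Then the integral foliated simplicial volume equals the
ordinary simplicial volume, for every essentially free parameter space.
The corresponding equality holds for all integral homology classes. If
the fundamental group is virtually infinite cyclic, the condition is
also necessary. The proof rounds real cycles to integral ones.
\end{abstract}

\maketitle

\section{Introduction}

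The integral foliated simplicial volume~$\ifsv M$ of an oriented closed
connected manifold~$M$ dominates the simplicial volume~$\|M\|$ and, up to
a dimensional constant, the $L^2$-Betti numbers~\cite{schmidt}. It is
therefore of interest to know when $\ifsv M=\|M\|$. This can fail even
for aspherical manifolds: the two invariants differ for closed hyperbolic
manifolds of dimension at least~$4$~\cite[Theorem~1.8]{flps}.

Fauser~\cite[Theorem~1.1]{fauser} considered oriented compact connected
smooth manifolds~$M$ with a smooth fixed point free $S^1$-action whose
orbits are $\pi_1$-injective. He showed that
$\ifsv{M,\partial M}^\alpha=0$ for every essentially free standard
$\pi_1(M)$-space~$\alpha$. Campagnolo and Corro extended the vanishing to
smooth foliations by $\pi_1$-injective circles with finite
holonomy~\cite{cc}. For closed aspherical $n$-manifolds, vanishing was
proved by Frigerio, L\"oh, Pagliantini and Sauer if the fundamental group
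is amenable~\cite[Theorem~1.9]{flps}, and by L\"oh, Moraschini and Sauer
if the manifold is smooth and has an amenable open cover of multiplicity
at most~$n$~\cite{lms}. Each of these results needs either asphericity or
a decomposition of the manifold into circles.

We replace the circle action by a condition on homology, and vanishing by
an equality. A subgroup~$A\le\Gamma$ is \emph{commensurated} if
$A\cap\gamma A\gamma^{-1}$ has finite index in~$A$ for
all~$\gamma\in\Gamma$; normal subgroups and subgroups of finite index are
examples. We say that $A$ acts \emph{almost nilpotently} on an abelian
group~$P$ if there are $A$-submodules
$0=P_0\subset\dots\subset P_r=P$ such that all $A$-orbits in the
quotients~$P_j/P_{j-1}$ are finite. For an integral homology class~$x$,
we write $\|x\|_1$ for its real $\ell^1$-semi-norm and $\ifsv x^\alpha$
for its integral $\alpha$-parametrised semi-norm
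(Subsection~\ref{subsec:chains}).

\begin{thm}[integral foliated norms and almost nilpotent actions]
\label{thm:main}
Let $W$ be a connected CW-complex or manifold with countable fundamental
group~$\Gamma$, and let~$n\in\N$. Let $A\le\Gamma$ be an infinite
amenable commensurated subgroup that acts almost nilpotently
on~$H_k(\widetilde W;\Z)$ for all~$2\le k\le n$ (or on~$\pi_k(W)$ for
all~$2\le k\le n$). Let $\alpha$ be a standard $\Gamma$-space on which
$A$ acts essentially freely. Then
\[ \ifsv x^\alpha=\|x\|_1\qquad\text{for all }x\in H_n(W;\Z).
\]

In particular: If $W=M$ is an oriented closed $n$-manifold, then
\[ \ifsv M^\alpha=\ifsv M=\|M\|.
\]
\end{thm}

In Fauser's setting, the orbit loop generates a central infinite cyclic
subgroup that acts trivially on the homology of the universal covering.
For subgroups that arise from loops of self-maps in this way, there is a
short proof, which also allows a boundary.

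\begin{thm}[loops of self-maps]
\label{thm:loop}
Let $M$ be an oriented compact connected topological manifold. Let
$(H_t)_{t\in\R/\Z}$ be a continuous loop of self-maps of the
pair~$(M,\partial M)$ with~$H_0=\id$, and suppose that the
class~$\zeta\in\pi_1(M,x_0)$ of~$t\mapsto H_t(x_0)$ has infinite order.
Then
\[ \ifsv{M,\partial M}^\alpha=\|M,\partial M\|
\]
for every standard $\pi_1(M)$-space~$\alpha$ on which
$\langle\zeta\rangle$ acts essentially freely. If $H$ is a continuous
circle action, then both sides are zero.
\end{thm}

The last sentence contains Fauser's theorem and removes smoothness from
it. The two sides in Theorem~\ref{thm:main} can be positive. For example,
if $N$ is an oriented closed hyperbolic manifold of dimension at
least~$4$, then the class of~$N$ in~$N\times S^1$ has parametrised
norm~$\|N\|$, although $\ifsv N>\|N\|$.

None of the four conditions on~$A$ can be dropped. The subgroups~$1$,
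$\pi_1(N)$ and~$\Z$ of~$\pi_1(N)$ show this for ``infinite'',
``amenable'' and ``commensurated'', and Corollary~\ref{cor:cyclic} shows
it for the condition on homology. We do not decide whether the hypotheses
of Theorem~\ref{thm:main} always force~$\|M\|=0$ for a closed manifold.
For aspherical~$M$ and normal~$A$ this is a question of
L\"uck~\cite[Chapter~14]{lueck}\cite{bcl}.

The idea of the proof is as follows. A real cycle representing~$x$ has
the form~$c_\Z+\partial b$, with $c_\Z$ integral and $b$ real. Rounding
the coefficients of~$b$ gives an integral cycle, and the error depends
only on the size of the support of~$b$. Amenability of~$A$ lets us shrink
supports without increasing norms. In the setting of
Theorem~\ref{thm:loop} an explicit formula does this. In general, we have
to work through a Postnikov tower.

The maps that shrink supports are variants of the Rokhlin chain maps
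of~\cite{lms}. Our averaging over higher homotopy groups goes back to
Gromov and Ivanov~\cite{vbc,ivanov}. Hypotheses like those of
Theorems~\ref{thm:loop} and~\ref{thm:main} appear in the vanishing
theorems for the Euler characteristic by Gottlieb~\cite{gottlieb} and
Eckmann~\cite{eckmann}, respectively.

\subsection*{Applications}

In this subsection, $M$ is an oriented closed connected manifold with
fundamental group~$\Gamma$. If $M$ is aspherical, then the condition on
homology is empty. Thus L\"uck's question is equivalent, for each
manifold, to its integral foliated version:

\begin{cor}[aspherical manifolds]
If $M$ is aspherical and $\Gamma$ contains an infinite amenable
commensurated subgroup, then $\ifsv M^\alpha=\|M\|$ for every essentially
free standard $\Gamma$-space~$\alpha$.
\end{cor}

\begin{cor}[vanishing without asphericity]
In each of the following cases, we have $\ifsv M^\alpha=0$ for every
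essentially free standard $\Gamma$-space~$\alpha$:
\begin{enumerate}
\item The group~$\Gamma$ is infinite and amenable and acts almost
  nilpotently on~$H_*(\widetilde M;\Z)$.
\item The group~$\Gamma$ is infinite and a finite covering of~$M$ is a
  nilpotent space.
\item The group~$\Gamma$ is infinite and $M$ has almost non-negative
  sectional curvature.
\item There is a fibre bundle~$N\to M\to B$ of closed connected manifolds
  such that $N$ is aspherical and the image of~$\pi_1(N)$ in~$\Gamma$ is
  infinite and amenable.
\end{enumerate}
\end{cor}

\begin{proof}
In~(1) take~$A=\Gamma$, and in~(2) let $A$ be the fundamental group of
the covering. In both cases $\Gamma$ is amenable and so
$\|M\|=0$~\cite{vbc}. Kapovitch, Petrunin and Tuschmann proved that (3)
implies~(2)~\cite{kpt}.

In~(4), let $A$ be the image of~$\pi_1(N)$, which is the kernel
of~$\Gamma\to\pi_1(B)$. For~$k\ge2$ the map~$\pi_k(M)\to\pi_k(B)$ is
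injective, so $A$ acts trivially on~$\pi_k(M)$. Pulling back a fine open
cover of~$B$ gives an amenable cover of~$M$ of multiplicity at
most~$\dim B+1\le\dim M$. Hence $\|M\|=0$ by Gromov's vanishing
theorem~\cite{vbc}.
\end{proof}

We write $\|\cdot\|_\Z$ for the integral simplicial volume. The stable
integral simplicial volume~$\|M\|_\Z^\infty$ is the infimum
of~$\|M'\|_\Z/d$ over all~$d$ and all $d$-sheeted coverings~$M'\to M$.

\begin{cor}[integral approximation]
Suppose that $\Gamma$ contains a subgroup~$A$ as in
Theorem~\ref{thm:main}, with~$n=\dim M$. If $(\Gamma_i)_{i\in\N}$ is a
Farber chain in~$\Gamma$ with associated coverings~$M_i$, then
\[ \lim_{i\to\infty}\frac{\|M_i\|_\Z}{[\Gamma:\Gamma_i]}=\|M\|.
\]
In particular, $\|M\|_\Z^\infty=\|M\|$ if $\Gamma$ is residually finite.
\end{cor}

\begin{proof}
The limit equals~$\ifsv M^\alpha$, where $\alpha$ is the essentially free
action on the boundary of the coset tree~\cite[Theorem~2.6]{flps}.
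\end{proof}

For the smallest infinite fundamental groups, we obtain a complete
characterisation.

\begin{cor}[virtually cyclic fundamental groups]
\label{cor:cyclic}
Suppose that $\Gamma$ contains an infinite cyclic
subgroup~$A=\langle t\rangle$ of finite index, and let
$M_j:=\widetilde M/\langle t^j\rangle$. Then the following are
equivalent:
\begin{enumerate}
\item We have $\ifsv M^\alpha=0$ for every essentially free~$\alpha$.
\item We have $\ifsv M=0$.
\item We have $\|M\|_\Z^\infty=0$.
\item For all~$k$, both $b_k(M_j)/j$ and $\log|\tors H_k(M_j;\Z)|/j$ tend
  to~$0$.
\item The group~$A$ acts almost nilpotently on~$H_*(\widetilde M;\Z)$.
\end{enumerate}
\end{cor}

\begin{proof}
As $\|M\|=0$, Theorem~\ref{thm:main} gives (5)$\Rightarrow$(1), and
(1)$\Rightarrow$(2) is clear. For residually finite amenable fundamental
groups we have $\ifsv M=\|M\|_\Z^\infty$~\cite[Theorem~1.10]{flps}, which
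gives (2)$\Rightarrow$(3).

In (4) and~(5) only the degrees~$0<k<\dim M$ matter. The module
$P:=H_k(\widetilde M;\Z)$ is finitely generated
over~$\Lambda:=\Z[t^{\pm1}]$. The first sequence in~(4) converges to the
rank of~$P$. The second converges to the logarithmic Mahler measure of
the order of the $\Lambda$-torsion submodule
of~$P$~\cite[Theorem~0.2]{raimbault}. Along the cofinal
chain~$(\langle t^{i!}\rangle)_i$, both limits are bounded by a multiple
of~$\|M\|_\Z^\infty$~\cite[Theorems~1.6 and~2.6]{flps}. Hence
(3)$\Rightarrow$(4).

If (4) holds, then $P$ is a torsion module, and by Kronecker's theorem
its order is a product of cyclotomic polynomials, up to a unit. Choose a
finite filtration of~$P$ with quotients~$\Lambda/\mathfrak p$, where the
$\mathfrak p$ are prime ideals. As the order is multiplicative, each
$\mathfrak p$ is either maximal or generated by a cyclotomic polynomial.
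In both cases $t$ has finite order in~$\Lambda/\mathfrak p$. This
proves~(5).
\end{proof}

\begin{exa}
The mapping torus of~$(x,y)\mapsto(xy,y)$ on~$S^3\times S^3$ has
vanishing integral foliated simplicial volume. No non-trivial deck
transformation acts trivially on~$H_3$ of the universal covering, so no
finite covering carries a loop as in Theorem~\ref{thm:loop}. In contrast,
the mapping torus~$M$ of~$(x,y)\mapsto(xy,yxy)$, an example taken
from~\cite{kpt}, has hyperbolic monodromy on~$H_3$. It therefore
satisfies $\ifsv M>0=\|M\|$.
\end{exa}

\subsection*{Organisation of this article}

Section~\ref{sec:chains} sets up parametrised chains and the maps that
shrink their supports. This suffices for Theorem~\ref{thm:loop}, which is
proved in Section~\ref{sec:loop}. In Section~\ref{sec:towers} we replace
$W$ by a Postnikov tower. We construct efficient real cycles that are
almost integral in Section~\ref{sec:almost}, and
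Section~\ref{sec:circle} provides the tool to correct them.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.


\section{Parametrised chains and collapsing sequences}
\label{sec:chains}

\begin{setup}
\label{setup}
From now on, $\Gamma$ is a countable group and $A\le\Gamma$ is an
infinite amenable commensurated subgroup. We fix a standard
$\Gamma$-space~$\alpha$, i.e., a measure preserving action of~$\Gamma$ on
a standard Borel probability space~$(Z,\mu)$, and assume that $A$ acts
essentially freely. A function on~$Z$ is \emph{simple} if it takes
finitely many values, each on a measurable set.
\end{setup}

\subsection{Parametrised chains}
\label{subsec:chains}

A \emph{$\Gamma$-complex} is a simplicial set~$S$ with a $\Gamma$-action
that is free on each~$S_n$. Examples are the singular
complex~$\Sing(\widetilde W)$ for~$\pi_1(W)=\Gamma$, and the contractible
complex~$E\Gamma$ with~$(E\Gamma)_n=\Gamma^{n+1}$.

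Let $R$ be one of $\Z$, $\R$ and~$\T:=\R/\Z$; on~$\T$, we let $|\cdot|$
be the distance to~$0$. Let $\mathcal L(R)$ be the group of simple
functions~$Z\to R$ modulo null sets, with the right action
$(f\gamma)(z)=f(\gamma z)$. Thus $\mathcal L(\Z)=L^\infty(Z;\Z)$. We set
\[ C^\alpha_*(S;R):=\mathcal L(R)\otimes_{\Z\Gamma}\Z[S_*].
\]
For $c=\sum_jf_j\otimes\sigma_j$, with the $\sigma_j$ in distinct
$\Gamma$-orbits, we define
\[ |c|:=\sum_j\int_Z|f_j|\,d\mu
   \qquad\text{and}\qquad
   \size(c):=\sum_j\mu(\{f_j\neq0\}).
\]
The boundary operator has norm at most~$n+1$ in degree~$n$. Reduction
modulo~$\Z$, written~$c\mapsto\overline c$, gives an exact sequence
\[ 0\longrightarrow C_*^\alpha(S;\Z)\longrightarrow C_*^\alpha(S;\R)
    \longrightarrow C_*^\alpha(S;\T)\longrightarrow0 .
\]
We have $|\overline c|\le\min(|c|,\size(c))$, and every $\T$-chain lifts
to a real chain of the same norm.

Ordinary chains of~$S/\Gamma$ are the parametrised chains with constant
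coefficients. For~$x\in H_n(S/\Gamma;\Z)$, the number~$\ifsv x^\alpha$ is
the infimum of the norms of the cycles in~$C_n^\alpha(S;\Z)$ that
represent~$x$. The number~$\|x\|_1$ is the corresponding infimum over
ordinary real cycles. Integrating the coefficients shows that
\begin{equation}
\label{eq:lower}
  \|x\|_1\le\ifsv x^\alpha .
\end{equation}
The same applies to pairs, using the quotient norm on relative chains.
For the fundamental class of a compact manifold, we obtain
$\ifsv{M,\partial M}^\alpha$ and~$\|M,\partial M\|$. The integral
foliated simplicial volume is the infimum of the former over all standard
$\pi_1(M)$-spaces.

\subsection{Random maps}

\begin{defi}[random maps and cochains]
Let $L$ and~$S$ be $\Gamma$-complexes. A \emph{random map}~$F\colon L\to
S$ is a family~$(F_z)_{z\in Z}$ of simplicial maps such that, for every
simplex~$\sigma$, the function~$z\mapsto F_z(\sigma)$ is simple and
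\[ F_{\gamma z}(\gamma\sigma)=\gamma F_z(\sigma)
   \qquad\text{for all }\gamma\in\Gamma,\ z\in Z.
\]
A \emph{random cochain} on~$L$ with values in a $\Gamma$-module is a
family of normalised cochains with the same two properties. A
\emph{random homotopy} is a random map~$L\times\Delta^1\to S$.
\end{defi}

Every simplicial $\Gamma$-map is a random map. A random map induces a
chain map of norm at most~$1$ by
\[ F_*(f\otimes\sigma)
   :=\sum_\tau\bigl(f\cdot 1_{\{z\,\mid\,F_z(\sigma)=\tau\}}\bigr)\otimes\tau .
\]
By the prism construction, a random homotopy from~$F$ to~$F'$ induces an
operator~$h$ with $\partial h+h\partial=F'_*-F_*$, of norm at most~$n+1$
in degree~$n$. Both constructions are compatible with change of
coefficients.

\begin{defi}[collapsing sequence]
A sequence~$(F^i)_{i\in\N}$ of random maps or random cochains on~$L$ is
\emph{collapsing} if for every simplex~$\sigma$ in the domain there is a
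subgroup~$A_\sigma\le A$ of finite index such that
\[ \lim_{i\to\infty}\mu\bigl(\{z\mid F^i_z(a\sigma)\neq F^i_z(\sigma)\}\bigr)=0
   \qquad\text{for all }a\in A_\sigma .
\]
\end{defi}

\begin{lem}[small supports]
\label{lem:support}
If $(F^i\colon L\to S)_i$ is a collapsing sequence of random maps and
$c\in C_n^\alpha(L;R)$, then $\size(F^i_*c)\to0$.
\end{lem}

\begin{proof}
We may assume that~$c=f\otimes\sigma$. View the $n$-chains of~$S$ as
functions on~$\Omega:=(Z\times S_n)/\Gamma$, which is a disjoint union of
copies of~$Z$. The support of~$F^i_*c$ lies in the image of
\[ \Phi_i\colon Z\longrightarrow\Omega,\qquad z\longmapsto[z,F^i_z(\sigma)].
\]
This map is injective and measure preserving on each of the finitely many
sets on which $F^i_z(\sigma)$ is constant. Its image therefore has
measure~$\int_Z1/N_i\,d\mu$, where $N_i(z)$ is the cardinality of the
fibre of~$\Phi_i$ through~$z$.

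If $F_z^i(a\sigma)=F^i_z(\sigma)$, then
$F^i_{a^{-1}z}(\sigma)=a^{-1}F^i_z(\sigma)$, and so $a^{-1}z$ lies in
this fibre. As $\Gamma$ acts freely on~$S_n$, the same formula shows that
different such elements~$a$ give different points. Since $A_\sigma$ is
infinite, $N_i$ tends to infinity in measure. Hence the integral tends
to~$0$.
\end{proof}

\begin{lem}[Rokhlin maps]
\label{lem:rokhlin}
There are simple functions~$v^i\colon Z\to A$ with
\[ \lim_{i\to\infty}\mu\bigl(\{z\mid a\cdot v^i(a^{-1}z)\neq v^i(z)\}\bigr)=0
   \qquad\text{for all }a\in A.
\]
Consequently, there is a collapsing sequence of random
maps~$E\Gamma\to E\Gamma$, each randomly homotopic to the identity.
\end{lem}

\begin{proof}
We use the theorem of Ornstein and Weiss~\cite{ow}: off a null set, the
orbit relation of~$A$ is an increasing union of Borel equivalence
relations~$\mathcal R_i$ with finite classes. Select a point in every
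$\mathcal R_i$-class in a Borel way, and write the point selected in the
class of~$z$ as~$v^i(z)^{-1}z$. If $z$ and~$a^{-1}z$ are
$\mathcal R_i$-equivalent, then freeness gives
$a\cdot v^i(a^{-1}z)=v^i(z)$. Changing $v^i$ on a set of measure at
most~$2^{-i}$ makes it simple and defined everywhere.

A simplicial map into~$E\Gamma$ is the same as a map on vertices. So
\[ F^i_z(\gamma):=\gamma\cdot v^i(\gamma^{-1}z)
\]
defines a random map, and any two random maps into~$E\Gamma$ are randomly
homotopic. Let $a=\gamma a'\gamma^{-1}$ with~$a,a'\in A$. Then
$F^i_z(a\gamma)=\gamma a'\cdot v^i(a'^{-1}\gamma^{-1}z)$, which equals
$F^i_z(\gamma)$ with probability tending to~$1$. For
$\sigma=(\gamma_0,\dots,\gamma_n)$ we can thus take
$A_\sigma:=A\cap\bigcap_j\gamma_jA\gamma_j^{-1}$.
\end{proof}


\section{Loops of self-maps}
\label{sec:loop}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Let $n:=\dim M$ and~$\Gamma:=\pi_1(M)$. Lift $H$ to a map
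$\widetilde H\colon\R\times\widetilde M\to\widetilde M$ with
$\widetilde H(0,\cdot)=\id$. By uniqueness of lifts,
\[ \widetilde H(s,\gamma x)=\gamma\widetilde H(s,x)
   \qquad\text{and}\qquad
   \widetilde H(s+1,x)=\zeta\widetilde H(s,x).
\]
In particular, $\zeta$ is central, and $A:=\langle\zeta\rangle$ is as in
Setup~\ref{setup}.

\emph{A collapsing sequence.}
Write the functions of Lemma~\ref{lem:rokhlin} as~$v^i=\zeta^{k^i}$.
Choose a $\Gamma$-equivariant map of
sets~$\lambda\colon\widetilde M\to\Gamma$ and put
$k^i_z(x):=k^i(\lambda(x)^{-1}z)$. Then $k^i_{\gamma z}(\gamma
x)=k_z^i(x)$. Moreover, for fixed~$x$ and~$m\in\Z$, we have
$k^i_z(\zeta^mx)=k^i_z(x)-m$ with probability tending to~$1$. For a
singular simplex~$\sigma$ of~$\widetilde M$ with
vertices~$x_0,\dots,x_q$, define
\[ F^i_z(\sigma)(t_0,\dots,t_q)
   :=\widetilde H\Bigl(\sum_{j=0}^qt_j\cdot k^i_z(x_j),\
                       \sigma(t_0,\dots,t_q)\Bigr).
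\]
This is a random self-map of~$\Sing(\widetilde M)$. To obtain a random
homotopy from the identity to~$F^i$, multiply the $j$-th summand
by~$\theta(j)$, for a simplex~$\theta\colon[q]\to[1]$ of~$\Delta^1$. The
map and the homotopy both preserve the simplices over~$\partial M$. As
$\widetilde H(s-m,\zeta^mx)=\widetilde H(s,x)$, the sequence~$(F^i)_i$ is
collapsing.

\emph{Rounding.}
Let $c_\Z$ and~$c_\R$ be an integral and a real relative fundamental
cycle. We compute modulo chains over~$\partial M$, so that
$c_\R=c_\Z+\partial b$ for a real chain~$b$. Round the coefficients
of~$F^i_*b$ down to obtain an integral parametrised chain~$b_i$ with
$|b_i-F_*^ib|\le\size(F^i_*b)$. Then
\[ F^i_*c_\Z+\partial b_i=F_*^ic_\R+\partial(b_i-F^i_*b)
\]
is an integral parametrised relative fundamental cycle of norm at most
$|c_\R|+(n+2)\size(F^i_*b)$. Lemma~\ref{lem:support}
and~\eqref{eq:lower} give the claimed equality.

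\emph{Circle actions.}
It remains to show that $\|M,\partial M\|=0$ if $H$ is an action. In the
smooth case this goes back to Gromov and Yano~\cite{vbc,yano}; we include
an argument for continuous actions. Let $B:=M\times_{S^1}S^\infty$ and
$B':=\partial M\times_{S^1}S^\infty$, and let $e\in H^2(B;\R)$ be the
Euler class of the circle bundle~$M\simeq M\times S^\infty\to B$.

All orbit loops are freely homotopic, so there are no fixed points. View
$S^1$ as the unit circle in~$\mathbb C$, and let $x\in M$ have a
stabiliser of order~$m$. Extend the function~$\omega x\mapsto\omega^m$
from the orbit to~$M$ and average it against~$\omega^{-m}$. This gives a
continuous function~$\varphi\colon M\to\mathbb C$ with $\varphi(x)=1$ and
$\varphi(\omega y)=\omega^m\varphi(y)$. By compactness, finitely many
such functions have no common zero. They form a nowhere vanishing section
of a sum of line bundles over~$B$ whose Euler classes are non-zero
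multiples of~$e$. Hence $e$ is nilpotent. By the Gysin sequence,
\[ \cdot\cap e\colon H_{j+2}(B,B';\R)\longrightarrow H_j(B,B';\R)
\]
is surjective for all~$j\ge n$. Therefore $H_n(B,B';\R)=0$.

On each component, the maps $M\to B$ and~$\partial M\to B'$ are
$\pi_1$-surjective with cyclic kernel. By the mapping
theorem~\cite{vbc,ivanov} and the five lemma, they induce an isomorphism
$H_b^n(B,B';\R)\cong H^n_b(M,\partial M;\R)$. So every bounded class
vanishes on~$[M,\partial M]$, and $\|M,\partial M\|=0$ by
duality~\cite{vbc}.
\end{proof}


\section{Postnikov towers}
\label{sec:towers}

We use the simplicial description of principal fibrations with
Eilenberg--MacLane fibres~\cite{may}\cite[Chapter~VI]{gj}. All cochains
are normalised.

Let $S$ be a $\Gamma$-complex, let $\pi$ be a $\Gamma$-module, let
$k\ge1$, and let $\kappa$ be a $\Gamma$-equivariant $(k+1)$-cocycle
on~$S$ with values in~$\pi$. Define a $\Gamma$-complex~$E(S,\kappa)$ by
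\[ E(S,\kappa)_q:=\bigl\{(\sigma,u)\in S_q\times C^k(\Delta^q;\pi)
                  \bigm|\delta u=\sigma^*\kappa\bigr\},
\]
with the diagonal action. A simplicial map~$L\to E(S,\kappa)$ is the same
as a pair~$(f,u)$, where $f\colon L\to S$ is simplicial and
$u\in C^k(L;\pi)$ satisfies~$\delta u=f^*\kappa$. In particular, the
pull-back of~$\kappa$ to~$E(S,\kappa)$ has a \emph{tautological
primitive}, which is equivariant.

The projection~$E(S,\kappa)\to S$ is a Kan fibration. Its fibre is the
simplicial abelian group~$K=K(\pi,k)$ with~$K_q=Z^k(\Delta^q;\pi)$, and
$K_q$ acts simply transitively on the set of simplices over any
given~$\sigma\in S_q$. Note that~$K_0=0$.

\begin{defi}[steps, towers, tame complexes]
We call $E(S,\kappa)\to S$ a \emph{step} of degree~$k$ with
coefficients~$\pi$. A \emph{tower} is a finite composition of steps. A
$\Gamma$-complex is \emph{tame} if it is the total space of a tower
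over~$E\Gamma$ in which every step has degree at least~$2$ and a
coefficient module with finite $A$-orbits.
\end{defi}

Pull-backs of towers along $\Gamma$-maps are towers. Tame complexes are
simply connected Kan complexes.

\begin{lem}
\label{lem:tame}
Let $S$ be tame.
\begin{enumerate}
\item The group~$A$ acts almost nilpotently on every~$H_j(S;\Z)$.
\item If $E(S,\kappa)\to S$ is a step of degree at least~$2$ and $A$ acts
  almost nilpotently on its coefficients~$\pi$, then $E(S,\kappa)$ is
  tame.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Almost nilpotent $A$-modules are closed under submodules, quotients
and extensions. A module has finite orbits if and only if it is a direct
limit of modules on each of which some finite index subgroup acts
trivially. So modules with finite orbits are closed under $\otimes$
and~$\Tor$ over~$\Z$. By the exact sequence for~$\Tor$, if $P$ is almost
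nilpotent and $P'$ has finite orbits, then $P\otimes P'$ and~$\Tor(P,P')$
are almost nilpotent.

If $\pi$ has finite orbits, then so do the sets of simplices and hence
the homology groups of~$K(\pi,k)$. The claim now follows by induction on
the number of steps, using the Serre spectral sequence and the universal
coefficient theorem.

(2) Let $\pi'\subset\pi$ be the subgroup of elements with finite
$A$-orbit. It is $\Gamma$-invariant because $A$ is commensurated. If
$\pi\neq0$, then $\pi/\pi'$ has a shorter filtration with finite orbits
in the quotients than~$\pi$. By induction,
$S_1:=E(S,\kappa\bmod\pi')$ is tame.

As $\Gamma$ acts freely on~$S_1$, the tautological primitive lifts to an
equivariant cochain~$u_1\in C^k(S_1;\pi)$. The
cocycle~$\kappa':=\kappa-\delta u_1$ on~$S_1$ takes values in~$\pi'$.
Subtracting $u_1$ identifies $E(S,\kappa)$ with the tame
complex~$E(S_1,\kappa')$.
\end{proof}

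\begin{prop}[tame models]
\label{prop:model}
In the situation of Theorem~\ref{thm:main}, there are a tame complex~$S$
and an $(n+1)$-connected $\Gamma$-map~$g\colon\Sing(\widetilde W)\to S$.
\end{prop}

\begin{proof}
Let $X:=\Sing(\widetilde W)$. For~$k=1,\dots,\max(n,1)$, we construct a
tame~$S$ with $\pi_j(S)=0$ for~$j>k$ and a $\Gamma$-map~$g\colon X\to S$
that is an isomorphism on~$\pi_j$ for~$j\le k$. For~$k=1$, take
$S=E\Gamma$ and any equivariant map on vertices.

Suppose that $g\colon X\to S$ has been constructed for~$k-1$. By the
relative Hurewicz theorem, $H_j(g)=0$ for~$j\le k$, and
$\pi:=H_{k+1}(g)$ is isomorphic to~$\pi_k(W)$ as a $\Gamma$-module. The
action of~$A$ on~$\pi$ is almost nilpotent. Under the hypothesis on
homotopy groups this is immediate. Under the hypothesis on homology, it
follows from Lemma~\ref{lem:tame}(1) and the exact sequence
\[ H_{k+1}(S;\Z)\longrightarrow\pi\longrightarrow H_k(X;\Z).
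\]

The algebraic mapping cone of~$g$ is a free $\Z\Gamma$-complex without
homology below degree~$k+1$. So the identity of~$\pi$ is represented by
an equivariant cocycle on the cone, i.e., by an equivariant cocycle
$\kappa\in Z^{k+1}(S;\pi)$ and an equivariant cochain~$u\in C^k(X;\pi)$
with~$\delta u=g^*\kappa$. The map~$(g,u)\colon X\to E(S,\kappa)$ is the
next Postnikov stage~\cite[Chapter~VI]{gj}, and $E(S,\kappa)$ is tame by
Lemma~\ref{lem:tame}(2).
\end{proof}


\section{Constructing almost integral cycles}
\label{sec:almost}

We cannot expect to deform the identity of a tame complex~$S$ into a
collapsing sequence. Instead, we deform the projection of a suitable
tower over~$S$. This is enough for real chains, because they lift to
towers almost without loss. The latter is a finite form of the averaging
argument of Gromov and Ivanov.

\begin{lem}[lifting real chains]
\label{lem:lift}
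Let $p\colon L\to S$ be a tower, let $c$ be an ordinary real $n$-chain
of~$S/\Gamma$, and let~$\eps>0$. Then there is an ordinary real
chain~$c'$ of~$L/\Gamma$ with
\[ p_*c'=c,\qquad|c'|\le|c|,\qquad|\partial c'|\le|\partial c|+\eps.
\]
\end{lem}

\begin{proof}
It suffices to treat one step~$L=E(S,\kappa)$, of degree~$k\ge1$ with
coefficients~$\pi$. Since the actions are free, all the following choices
can be made $\Gamma$-equivariantly. Choose a lift~$(\sigma,u_\sigma)$ of
every simplex~$\sigma$ of~$S$. For~$\sigma\in S_n$, the cochain
$d_ju_\sigma-u_{d_j\sigma}$ is a $k$-cocycle on~$\Delta^{n-1}$; write it
as~$\delta\eta_{\sigma,j}$.

For~$\rho\in S_{k-1}$, let $P_\rho\subset\pi$ be the set of all
values~$\eta_{\sigma,j}(J)$, where the orbit of~$\sigma$ occurs in~$c$
and $J$ is a $(k-1)$-face of~$\Delta^{n-1}$
with~$(d_j\sigma)|_J=\rho$. This set is finite because $\Gamma$ acts
freely on~$S_{k-1}$, and $P_{\gamma\rho}=\gamma P_\rho$. Let~$\eps'>0$.
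As the abelian group~$\pi$ is amenable, we can choose finitely supported
probability measures~$m_\rho$ on~$\pi$ that move by at most~$\eps'$ in
the $\ell^1$-norm under translation by any element of~$P_\rho$.

For~$\sigma\in S_q$, draw a cochain~$\xi\in C^{k-1}(\Delta^q;\pi)$ whose
values on the $(k-1)$-faces~$J$ are independent with
laws~$m_{\sigma|_J}$. Let $T\sigma\in\R[L_q]$ be the expectation of the
simplex~$(\sigma,u_\sigma+\delta\xi)$. Then $T$ is equivariant, has norm
at most~$1$, and satisfies~$p_*T=\id$.

Let the orbit of~$\sigma$ occur in~$c$, and draw $\xi$ for~$d_j\sigma$.
Then $d_jT\sigma$ and~$Td_j\sigma$ are the expectations of
\[ \bigl(d_j\sigma,\ u_{d_j\sigma}+\delta(\eta_{\sigma,j}+\xi)\bigr)
   \qquad\text{and}\qquad
   \bigl(d_j\sigma,\ u_{d_j\sigma}+\delta\xi\bigr),
\]
respectively. They differ in norm by at most~$\binom nk\eps'$. So
$c':=Tc$ has the required properties if $\eps'$ is small enough.
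\end{proof}

\begin{lem}[universal primitives]
\label{lem:primitive}
Let $L$ be a $\Gamma$-complex and let~$m\ge2$. There is a
step~$q\colon L^+\to L$ with the following property. To every random
$m$-cocycle~$\beta$ on~$L$, with values in any $\Gamma$-module, one can
assign a random cochain~$P\beta$ on~$L^+$ with $\delta P\beta=q^*\beta$,
and $P$ maps collapsing sequences to collapsing sequences.
\end{lem}

\begin{proof}
Let $N_*(L)$ be the normalised integral chain complex and let
$U:=N_m(L)/\partial N_{m+1}(L)$. The map~$\iota\colon\sigma\mapsto[\sigma]$
is an equivariant $m$-cocycle with values in~$U$. Let $L^+:=E(L,\iota)$,
a step of degree~$m-1$, and let $w$ be the tautological primitive.

Each cocycle~$\beta_z$ is a homomorphism on~$U$, and we set
$(P\beta)_z:=\beta_z\circ w$. This is a primitive of~$q^*\beta_z$. If
$w(\rho)=\sum_jn_j[\sigma_j]$, then
\[ (P\beta)_z(\gamma\rho)=\sum_jn_j\beta_z(\gamma\sigma_j)
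   \qquad\text{for all }\gamma\in\Gamma.
\]
Hence $P\beta$ is a random cochain, and for a collapsing sequence we can
take~$A_\rho:=\bigcap_jA_{\sigma_j}$.
\end{proof}

\begin{prop}[collapsing on a tower]
\label{prop:collapse}
Let $S$ be tame. Then there are a tower~$p\colon L\to S$ and a collapsing
sequence of random maps~$F^i\colon L\to S$, with a random homotopy
from~$p$ to each~$F^i$.
\end{prop}

\begin{proof}
We use induction on the number of steps. For~$S=E\Gamma$, the claim is
Lemma~\ref{lem:rokhlin}. Suppose that $p$, the maps~$F^i$ and
homotopies~$H^i$ are given for~$S$, and let $S'=E(S,\kappa)$ be a step of
degree~$k\ge2$. We replace $L$ three times by a step over it that does
not depend on~$i$. Each time, we pull back all data and keep their names.
Collapsing sequences remain collapsing under pull-back.

First, replace $L$ by~$L\times_SS'=E(L,p^*\kappa)$. Now $L$ is a tower
over~$S'$. Its projection has the form~$(p,u)$, where $u$ is an
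equivariant $k$-cochain with~$\delta u=p^*\kappa$.

Second, apply Lemma~\ref{lem:primitive} with~$m=k+1$. The random
cocycles~$(F^i)^*\kappa$ form a collapsing sequence, so they now have a
collapsing sequence of primitives~$w^i$. Then the random
maps~$(F^i,w^i)\colon L\to S'$ form a collapsing sequence.

It remains to connect $(p,u)$ to~$(F^i,w^i)$. Let $u^i$ be the random
$k$-cochain on~$L\times\Delta^1$ that equals $u$ on~$L\times\{0\}$,
equals $w^i$ on~$L\times\{1\}$, and vanishes on all other simplices. Then
\[ \theta^i:=(H^i)^*\kappa-\delta u^i
\]
is a random $(k+1)$-cocycle that vanishes on~$L\times\partial\Delta^1$.
The Eilenberg--Zilber theorem provides chain maps
\[ \varphi\colon N_{*-1}(L)\longrightarrow
   N_*(L\times\Delta^1,L\times\partial\Delta^1)
\]
and $\psi$ in the opposite direction, together with a homotopy
$\id-\varphi\psi=\partial D+D\partial$. All of them are natural in~$L$
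and hence equivariant. Thus $\beta^i:=\theta^i\circ\varphi$ is a random
$k$-cocycle on~$L$.

Third, apply Lemma~\ref{lem:primitive} with~$m=k$. Then
\[ \eta^i:=(P\beta^i)\circ\psi+\theta^i\circ D
\]
is a random cochain that vanishes on~$L\times\partial\Delta^1$ and
satisfies~$\delta\eta^i=\theta^i$. So $(H^i,u^i+\eta^i)$ is a random
homotopy~$L\times\Delta^1\to S'$ from~$(p,u)$ to~$(F^i,w^i)$.
\end{proof}

\begin{cor}[almost integral cycles]
\label{cor:almost}
Let $S$ be tame, let $c$ be an ordinary real $n$-cycle of~$S/\Gamma$, and
let~$\eps>0$. Then $c$ is homologous in~$C^\alpha_*(S;\R)$ to a
cycle~$y$ with
\[ |y|\le|c|+\eps\qquad\text{and}\qquad|\overline y|\le\eps.
\]
\end{cor}

\begin{proof}
Take $p$ and~$F^i$ from Proposition~\ref{prop:collapse}, with induced
chain homotopies~$h^i$. By Lemma~\ref{lem:lift}, there is a lift~$c'$
of~$c$ with $|c'|\le|c|$ and~$n|\partial c'|\le\eps/2$. Put
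\[ y:=c+\partial h^ic'=F^i_*c'-h^i\partial c'.
\]
Then $|y|\le|c|+\eps/2$ and $|\overline y|\le\size(F^i_*c')+\eps/2$. By
Lemma~\ref{lem:support}, the claim holds for large~$i$.
\end{proof}


\section{Chains with circle coefficients}
\label{sec:circle}

To turn almost integral cycles into integral ones, we need the following
relative of the uniform boundary condition~\cite{mm,varubc}. A
\emph{normed complex} is a chain complex of semi-normed abelian groups
whose boundary operator is bounded in each degree.

\begin{defi}[compressible]
A normed complex~$D$ is \emph{compressible in degree~$n$} if there is a
constant~$C$ such that
\[ \inf_{b\in D_{n+1}}|c-\partial b|\le C\cdot|\partial c|
   \qquad\text{for all }c\in D_n.
\]
\end{defi}

\begin{lem}[inheritance]
\label{lem:inherit}
\hfill
\begin{enumerate}
\item Compressibility in degree~$n$ is invariant under chain homotopy
  equivalences whose maps and homotopies are bounded in each degree.
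\item Let $D'\subset D$ be a subcomplex, and give $D'':=D/D'$ the
  quotient semi-norm. If $D'$ and~$D''$ are compressible in degree~$n$,
  then so is~$D$.
\item In the same situation, if $D$ is compressible in degree~$n$ and
  $D''$ is compressible in degree~$n+1$, then $D'$ is compressible in
  degree~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ bound all relevant constants and operator norms, and
let~$\eps>0$.

(1) Suppose that $\id-gf=\partial h+h\partial$ and that the target of~$f$
is compressible. Write $fc=\partial b+s$ with
$|s|\le C|f\partial c|+\eps$. Then
$c-\partial(gb+hc)=gs+h\partial c$.

(2) Given~$c\in D_n$, compressibility of~$D''$ lets us write
$c=\partial b+s+r$ with $r\in D'_n$ and~$|s|\le C|\partial c|+\eps$. Then
$|\partial r|\le|\partial c|+C|s|$, and we apply compressibility of~$D'$
to~$r$.

(3) Given~$c\in D'_n$, write $c=\partial b+s$ in~$D$ with
$|s|\le C|\partial c|+\eps$. The image of~$\partial b$ in~$D''$ has norm
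at most~$|s|$. So $b=\partial e+t+r$ with $r\in D'_{n+1}$ and
$|t|\le C|s|+\eps$. Then $c-\partial r=s+\partial t$.

In each case, letting $\eps\to0$ gives the required estimate.
\end{proof}

By~(2), a normed complex is compressible in degree~$n$ if it has a
filtration that is finite in each degree and whose successive quotients
are compressible in degree~$n$.

\begin{prop}[tame complexes are compressible]
\label{prop:compress}
Let $S$ be tame and let $Y$ be a $\Gamma$-set with finite $A$-orbits,
viewed as a discrete simplicial set. Then $C^\alpha_*(S\times Y;\T)$ is
compressible in every degree.
\end{prop}

We only need the case in which $Y$ is a point, but the induction requires
the general statement. The induction on the degree is modelled on
Zeeman's comparison theorem~\cite{zeeman}.

\begin{proof}
We abbreviate $C_*(\cdot):=C^\alpha_*(\,\cdot\,;\T)$ and use induction on
the number of steps.

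Let~$S=E\Gamma$, and let $F^i$ be the maps from Lemma~\ref{lem:rokhlin}.
As the $A$-stabilisers in~$Y$ have finite index, the maps
$G^i:=F^i\times\id_Y$ form a collapsing sequence. They are randomly
homotopic to the identity; let $h^i$ be the induced chain homotopies. For
an $n$-chain~$c$, we have
\[ |c+\partial h^ic|=|G^i_*c-h^i\partial c|
   \le\size(G^i_*c)+n|\partial c|,
\]
because the norm on~$\T$ is bounded by~$1$. Now Lemma~\ref{lem:support}
gives compressibility.

Suppose that the claim holds for~$S$, and let $S'\to S$ be a step whose
coefficient module has finite $A$-orbits. Let $K$ be its fibre. We prove
the claim for~$S'$ by a second induction, on the degree~$n$, for all~$Y$
simultaneously. There is nothing to prove in negative degrees. So assume
the claim in all degrees below~$n$, fix~$Y$, and put $X:=S'\times Y$
and~$B:=S\times Y$.

For~$m\ge0$, let $X^{[m]}$ be the $\Gamma$-complex of all
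tuples~$(\sigma_0,\dots,\sigma_m)$ of simplices of~$X$ with the same
image in~$B$. Let $X^{[m]}_{\deg}$ be the subcomplex of tuples in which
two consecutive entries agree. The groups
\[ D_{m,q}:=C_q(X^{[m]})\big/C_q(X^{[m]}_{\deg})
\]
form a double complex. Its differential in~$q$ is the simplicial one, and
its differential in~$m$ is the alternating sum of the maps that omit an
entry. Let $D$ be the total complex with the sum norm. It contains
$D_{0,*}=C_*(X)$ as a subcomplex. By Lemma~\ref{lem:inherit}(3), it
suffices to prove the following two claims.

\emph{Claim 1: The complex~$D$ is compressible in degree~$n$.}
The projection~$X\to B$ induces an augmentation~$D\to C_*(B)$. For
each~$q$, choose an equivariant section of~$X_q\to B_q$. It shows that
the augmentation is surjective and that $C_*(B)$ carries the quotient
norm. Placing the value of the section in front of a tuple defines a
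contraction of norm at most~$1$ of the complex
\[ 0\longleftarrow C_q(B)\longleftarrow D_{0,q}\longleftarrow
   D_{1,q}\longleftarrow\cdots .
\]
Hence, if we filter the kernel of the augmentation by~$q$, then the
successive quotients have bounded contractions. So the kernel is
compressible. The complex~$C_*(B)$ is compressible by the first induction
hypothesis, and Lemma~\ref{lem:inherit}(2) proves Claim~1.

\emph{Claim 2: The complex~$D/D_{0,*}$ is compressible in degree~$n+1$.}
Filtering by~$m$, it suffices to show that $D_{m,*}$ is compressible in
all degrees up to~$n$, for every~$m\ge1$. The map
\[ (\sigma_0,\dots,\sigma_m)\longmapsto
   (\sigma_0,\ \sigma_1-\sigma_0,\dots,\sigma_m-\sigma_{m-1})
\]
is an equivariant isomorphism~$X^{[m]}\cong X\times K^m$. Under it,
$X^{[m]}_{\deg}$ corresponds to the tuples in which some $K$-coordinate
is zero. The Eilenberg--Zilber maps and homotopies for~$X\times K^m$ are
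given in each degree by fixed finite sums of simplicial operators. So
they are equivariant and bounded, and they pass to the quotient. They
identify $D_{m,*}$, up to bounded homotopy equivalence, with the total
complex of a double complex whose entries are
\[ C_p(X\times Y_r),\qquad\text{where } Y_r:=(K_r\setminus\{0\})^m .
\]
Each $Y_r$ is a $\Gamma$-set with finite $A$-orbits, and
$Y_0=\emptyset$ because~$K_0=0$. Filtering by~$r$, we obtain the
successive quotients
\[ C_{*-r}\bigl(S'\times(Y\times Y_r)\bigr),\qquad r\ge1 .
\]
By the second induction hypothesis, they are compressible in all degrees
up to~$n$. This proves Claim~2.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{prop}[rounding in tame complexes]
\label{prop:tame}
If $S$ is tame and $x\in H_n(S/\Gamma;\Z)$, then
$\ifsv x^\alpha\le\|x\|_1$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:compress}, the complex~$C_*^\alpha(S;\T)$ is
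compressible in degree~$n+1$, with some constant~$C$. Let $c_\Z$ be an
ordinary integral cycle representing~$x$, and let~$\eps>0$. We apply
Corollary~\ref{cor:almost} to a real cycle of almost minimal norm
representing~$x$. This gives a chain~$b\in C^\alpha_{n+1}(S;\R)$ such
that $y:=c_\Z+\partial b$ satisfies
\[ |y|\le\|x\|_1+\eps\qquad\text{and}\qquad|\overline y|\le\eps .
\]
Since $\partial\overline b=\overline y$, we can write
$\overline b=\partial\overline e+\overline s$ with
$|\overline s|\le(C+1)\eps$. Choose real lifts $e$ and~$s$
with~$|s|=|\overline s|$. Then $b-\partial e-s$ is an integral chain.
Therefore
\[ c_\Z+\partial(b-\partial e-s)=y-\partial s
\]
is a cycle representing~$x$ in~$C_*^\alpha(S;\Z)$. Its norm is at most
\[ \|x\|_1+\eps+(n+2)(C+1)\eps .
\]
As $C$ does not depend on~$\eps$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\colon X=\Sing(\widetilde W)\to S$ be as in
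Proposition~\ref{prop:model}. It is an $(n+1)$-connected $\Gamma$-map
between simply connected Kan complexes with free $\Gamma$-actions. This
has two consequences. First, $g$ induces an isomorphism on~$H_n$ with
coefficients in any $\Gamma$-module. Second, by induction over the orbits
of simplices, there is a $\Gamma$-map~$r$ from the $n$-skeleton of~$S$
to~$X$ such that $g\circ r$ is $\Gamma$-homotopic to the inclusion.

Let $x\in H_n(W;\Z)$, and let $c\in C_n^\alpha(S;\Z)$ be a cycle
representing~$g_*x$. Then $g_*r_*c$ is homologous to~$c$, so $r_*c$
represents~$x$. Moreover, $|r_*c|\le|c|$. With~\eqref{eq:lower} and
Proposition~\ref{prop:tame}, we obtain
\[ \|x\|_1\le\ifsv x^\alpha\le\ifsv{g_*x}^\alpha\le\|g_*x\|_1\le\|x\|_1 .
\]
The statement on manifolds follows because
$\|M\|\le\ifsv M\le\ifsv M^\alpha$.
\end{proof}

\begin{rem}[the role of the condition on homology]
The arguments of Section~\ref{sec:almost} do not use the finiteness of
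the $A$-orbits in the coefficient modules. It is needed only in
Proposition~\ref{prop:compress}, that is, for correcting an almost
integral cycle within its integral homology class.
Corollary~\ref{cor:cyclic} shows that this correction is impossible in
general.
\end{rem}

\end{document}
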